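# Exact critical point of the largest connected component in duplication-divergence growing graphs with coupled divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest connected component transition is located exactly for duplication-divergence graphs with coupled divergence in which only interacting vertices duplicate. For symmetric divergence, a component of linear size exists if and only if $1-\delta+(2-\delta)\ln(1-\delta/2)>0$. The critical divergence rate is therefore $\delta_c=0.5403\ldots$, which corrects the finite-size scaling estimate $0.600\pm0.002$. The criterion is proved for every divergence asymmetry rate in $(0,1)$. The transition is continuous, although at $\delta_c$ the largest component holds $t^{1-o(1)}$ of the $t$ vertices. Below $\delta_c$, any number of macroscopic components can coexist, and the order parameter is not self-averaging.

*Introduction—*Duplication-divergence graphs grow by copying a random vertex and then losing some of the duplicate edges [1,2]. If only the copy loses edges, the interacting vertices (those with at least one edge) always form one component. With coupled divergence, either vertex may lose a duplicate edge, but the two never lose the same one [1,3]. A single duplication can then cut a component in two.

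Most analytical work on these graphs concerns degrees. Rate equations separate a regime of finite mean degree from one of diverging mean degree [2]. Evlampiev and Isambert [4] located this boundary, for a general class of models, at the point where a convex characteristic function has zero slope at 1. For models in which the original vertex keeps its edges during duplication, there are rigorous results on isolated vertices, degrees and local limits [5–8]. Connectivity transitions have been derived in the presence of mutation [9] and examined through the Euler characteristic [10].

The closest work is that of Borrelli [11], who studied the largest component under symmetric coupled divergence. With duplication restricted to interacting vertices, finite-size scaling gave $\delta_c=0.600\pm0.002$ and an order parameter exponent close to zero. Continuity of the transition was suggested, and general asymmetry rates were left open.

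Here the transition is proved to exist, located exactly for every asymmetry rate in $(0,1)$, and shown to be continuous. The Letter states the model and the theorem, and then compares the theorem with the indicators used in Ref. [11]. Complete proofs are in the Supplemental Material.

*Model—*The graph $G_t$ has $t$ vertices, and $G_2$ is a single edge. In each iteration a uniformly chosen interacting vertex $i$ is duplicated into $i'$. This is the case $d=1$ of Refs. [3,11]. Independently for each neighbor $j$:

- both edges $(i,j)$ and $(i',j)$ are kept with probability $1-\delta$;
- only $(i,j)$ is kept with probability $\sigma\delta$;
- only $(i',j)$ is kept with probability $(1-\sigma)\delta$.

Vertices left without edges still count in $t$. Throughout, $\delta,\sigma\in(0,1)$, and symmetric divergence is $\sigma=1/2$. Set

$$p=1-\delta,\qquad q_1=1-(1-\sigma)\delta,\qquad q_2=1-\sigma\delta,$$

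$$\Lambda(l)=lp+q_1^l+q_2^l-1. \tag{1}$$

Then $q_1+q_2=1+p$ and $\Lambda(1)=2p$.

Let $L_t$ be the number of vertices in the largest component, and let $P_\infty=L_t/t$. Let $P^{(n)}$ be the relative size of the $n$-th largest component, and let $\chi=t(\langle P_\infty^2\rangle-\langle P_\infty\rangle^2)$.

*Critical point—*The transition is governed by

$$v(\delta)=\Lambda'(1)=1-\delta+q_1\ln q_1+q_2\ln q_2. \tag{2}$$

This function is convex in $\delta$, with $v(0)=1$ and $v(1)<0$. It therefore has a unique zero $\delta_c$ in $(0,1)$, and this zero is simple. For $\sigma=1/2$,

$$\boxed{\;\delta_c=2-\frac{1}{W(e/2)}=0.5403\ldots\;} \tag{3}$$

where $W$ is the Lambert function. As $\sigma$ moves from $1/2$ toward 0 or 1, $\delta_c$ increases toward $1-e^{-1}$.

Define $\ell(x)=\ln\ln x/\ln x$ and

$$I(a)=\sup_{\lambda\ge0}\,[\lambda a-\Lambda(1+\lambda)+\Lambda(1)].$$

**Theorem.**

**(a)** If $\delta<\delta_c$, then
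$$\lim_{\varepsilon\downarrow0}\liminf_{t\to\infty}\mathbb P(L_t\ge\varepsilon t)=1.$$
Moreover, $\liminf_t\langle P^{(n)}\rangle>0$ for every $n$, and $\liminf_t\chi/t>0$.

**(b)** For every $\eta>0$ there is $C$ such that, at $\delta=\delta_c$,
$$\limsup_{t\to\infty}\mathbb P\big(P_\infty>C\,\ell(\ln t)\big)\le\eta,$$
and, for all $\delta<\delta_c$ sufficiently close to $\delta_c$,
$$\limsup_{t\to\infty}\mathbb P\Big(P_\infty>C\,\ell\big(1/(\delta_c-\delta)\big)\Big)\le\eta.$$
In particular, $\langle P_\infty\rangle\to0$ at $\delta_c$, and $\limsup_t\langle P_\infty\rangle\to0$ as $\delta\uparrow\delta_c$.

**(c)** If $\delta>\delta_c$, there is $\kappa>0$ such that $\mathbb P(L_t\le t^{1-\kappa})\to1$.

**(d)** If $\delta\ge\delta_c$, $0<a<p$ and $I(a)<a$, then $\mathbb P(L_t\ge t^{1-a/p})\to1$. Such an $a$ exists exactly when $q_1^2+q_2^2>1$. It can be taken arbitrarily small at $\delta_c$, and of order $(\delta-\delta_c)^2$ just above $\delta_c$.

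The mechanism is as follows. Along the ancestry of a typical edge, the logarithms of the two endpoint degrees behave as random walks with drift $v$. When $v\le0$, the two degrees return to 1 simultaneously, so the edge becomes a component on its own. Components never merge, and this separation is permanent. When $v>0$, the degrees grow exponentially. The descendants of a duplicate pair then stay connected through the descendants of their many common neighbors.

*Euler characteristic and moments—*For $\sigma=1/2$, the moment exponent of Ref. [11] with $\mu=2(1-\delta)$ is $\Phi=\Lambda(l)-\Lambda(1)$. Its zeros in $\delta$ were tabulated there for $l=1.5,\ldots,3.5$. By Eq. (2), the critical point is the limit of these zeros as $l\downarrow1$. The zero at $l=2$, namely $\delta=2-\sqrt2$, is the end of the range covered by part (d).

The condition $\Lambda'(1)=0$ is the degree criterion of Ref. [4]. What is new here is that it decides connectivity. The transition thus occurs where the mean degree of interacting vertices diverges [see Eq. (S4)], rather than where the Euler characteristic vanishes and the numbers of edges and vertices are equal.

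*Finite-size scaling—*For $\sigma=1/2$, part (c) shows that there is no giant component anywhere in $(0.5404,\,0.6]$. Parts (b) and (d) show that $P_\infty\to0$ at $\delta_c$ more slowly than any power of $t$. The exponent ratio $\zeta/\nu$ in the ansatz $P_\infty\sim t^{\zeta/\nu}$ of Ref. [11] is therefore exactly zero, although the transition is continuous.

The decay remains very slow above $\delta_c$. For $\sigma=1/2$ and $\delta=0.56$, one has $I(0.005)<0.0048$, so $L_t\ge t^{0.988}$ with high probability. This may explain why graphs with a few thousand vertices suggest a larger $\delta_c$. By part (a), $\chi$ is of order $t$ throughout the supercritical phase, so the scaling $\chi\propto t$ does not single out the critical point.

*Conclusion—*With coupled divergence and duplication of interacting vertices, a giant component exists exactly when $1-\delta+q_1\ln q_1+q_2\ln q_2>0$, and it disappears continuously. Three questions remain open: the limit law of $P_\infty$ below $\delta_c$, lower bounds matching part (b), and the exact growth exponent of $L_t$ above $\delta_c$.

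## References

1. A. Vázquez, A. Flammini, A. Maritan, and A. Vespignani, Complexus **1**, 38 (2003).
2. I. Ispolatov, P. L. Krapivsky, and A. Yuryev, Phys. Rev. E **71**, 061911 (2005).
3. D. Borrelli, Phys. Rev. E **111**, L032301 (2025).
4. K. Evlampiev and H. Isambert, arXiv:q-bio/0611070.
5. F. Hermann and P. Pfaffelhuber, ALEA **13**, 687 (2016); arXiv:1904.00718.
6. J. Jordan, ALEA **15**, 1431 (2018).
7. A. D. Barbour and T. Y. Y. Lo, ALEA **19**, 69 (2022).
8. P. S. Dey, N. Maitra, J. M. Manthripragada, and G. Terlov, arXiv:2611.00123.
9. J. Kim, P. L. Krapivsky, B. Kahng, and S. Redner, Phys. Rev. E **66**, 055101 (2002).
10. E. C. de Amorim Filho, R. A. Moreira, and F. A. Santos, J. Phys. Complex. **3**, 025003 (2022).
11. D. Borrelli, arXiv:2601.07024.
12. R. Lyons, R. Pemantle, and Y. Peres, Ann. Probab. **23**, 1125 (1995).
13. D. G. Kendall, Ann. Math. Stat. **19**, 1 (1948).
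14. V. Bansaye, J. C. Pardo, and C. Smadi, Electron. J. Probab. **18**, no. 106 (2013).
15. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993), Chap. 15.

---

# Supplemental Material

**Contents:** I. Continuous time and lineages. II. Number of interacting vertices. III. A connected core. IV. Lower bounds. V. The tagged edge. VI. The critical region.

Positive constants $c,C$ may change from line to line. Several tools come from earlier work. The continuous-time embedding, the size-biased degree chain and the use of vertex-disjoint edges appear for asymmetric divergence in Ref. [6]. The lineage changes of measure are of the standard spinal type [12]. Formula (S2) is the classical linear-fractional law [13]; for related branching processes with catastrophes see Refs. [5,14].

## I. Continuous time and lineages

Let every vertex split at rate 1 into two children, of types 1 and 2. Each of its edges independently passes to both children with probability $p$, and only to child $i$ with probability $q_i-p$. Call the graph $\mathcal G_\tau$. It starts from one edge unless stated otherwise.

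Let $N(\tau)$ count its interacting vertices, and let $\mathcal L(\tau)$ be the size of its largest component. Let $\hat t(\tau)$ be 2 plus the number of splits of interacting vertices, so that $N\le\hat t$. Let $\tau_t$ be the first time at which $\hat t=t$. Up to isolated vertices, $\mathcal G_{\tau_t}$ has the law of $G_t$, so one may take $L_t=\mathcal L(\tau_t)$.

The graph is bipartite. Its *left* and *right* vertices form two independent Yule trees. The number of descendants of a vertex after time $T$ has mean $e^T$ and second moment at most $2e^{2T}$. Three further properties are used.

**(P1)** Every edge leaves a descendant, so $N$ is nondecreasing. At any earlier time, the ancestors of a component lie in one component.

**(P2)** The descendants of a subgraph evolve as the process started from that subgraph. Vertex-disjoint subgraphs evolve independently.

**(P3)** For fixed $k$ and $M$, the probability that $\mathcal G_s$ contains $k$ vertex-disjoint copies of the complete bipartite graph $K_{M,M}$ tends to 1 as $s\to\infty$. The convergence is locally uniform in $\delta$.

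To see (P3), note that the largest number of disjoint edges never decreases. In each unit of time it increases with conditional probability bounded below. Each such edge then becomes $K_{M,M}$ in one more unit of time with positive probability.

The *lineage* of a vertex lists the times and types of the splits in its ancestry. Let $Q_s$ be the product of the factors $q_i$ over these splits up to time $s$, and put $S_s=ps+\ln Q_s$. Under $\mathbb P_l$, let splits of type $i$ form independent Poisson processes of rates $q_i^l$. Then $S$ has mean slope $\Lambda'(l)$, and

$$\mathbb E_l\,e^{\lambda S_s}=e^{[\Lambda(l+\lambda)-\Lambda(l)]s}.$$

The expected density of lineages with prescribed split times and types up to time $\tau$ is $e^{-\tau}$. Summing over the descendants $x$ of one vertex therefore gives, for any nonnegative function $F$ of the lineage,

$$\mathbb E\sum_x e^{lS^x_\tau}F(x)=e^{\Lambda(l)\tau}\,\mathbb E_lF. \tag{S1}$$

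Fix the left tree and a lineage in it. The degree $D$ along this lineage is a branching process. Each neighbor doubles at rate $p$, and survives a type-$i$ split of the lineage with probability $q_i$. The generating function $f$ of $D_\tau$ satisfies

$$\frac1{1-f(z)}=\frac{e^{-S_\tau}}{1-z}+p\int_0^\tau e^{-S_s}ds.$$

Indeed, this holds for pure birth and for a single thinning, and it is preserved under composition. Put $V_\tau=e^{-S_\tau}+p\int_0^\tau e^{-S_s}ds$. Conditionally on the left tree,

$$\mathbb P(D_\tau>0)=1/V_\tau,\qquad \mathbb ED_\tau=e^{S_\tau},\qquad \mathbb ED_\tau^2\le2e^{2S_\tau}V_\tau. \tag{S2}$$

The process $V$ is constant between splits and increases at splits.

Given both trees, an edge $xy$ is present with probability $Q^x_\tau Q^y_\tau$. Let $Z$ count the neighbors of $x$ whose lineages lie in a set $\mathcal R$. By (S1),

$$\mathbb E[Z\mid\text{left tree}]=e^{S^x_\tau}\,\mathbb P_1(\mathcal R). \tag{S3}$$

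The mean number of edges is $e^{2p\tau}$. Define $h(\tau)=\frac12\mathbb EN(\tau)$ and $\rho_\tau=e^{-S_\tau}/V_\tau\le1$. Equations (S1) and (S2) and time reversal of the increments of $S$ give

$$h(\tau)=e^{2p\tau}r(\tau),\qquad r(\tau)=\mathbb E_1\rho_\tau,\qquad \rho_\tau\overset{d}{=}\Big(1+p\int_0^\tau e^{S_s}ds\Big)^{-1}. \tag{S4}$$

Thus $r$ is nonincreasing. Its limit is positive exactly when $v<0$.

## II. Number of interacting vertices

**Lemma 1.**

1. One has $ph\le h'\le h$ and $h(\tau+s)\ge h(\tau)h(s)$.
2. One has $\mathbb EN(\tau)^2\le Ch(\tau)^2$.
3. Define $\theta_t$ by $h(\theta_t)=t$. For every $\eta>0$ there is $b$ such that $\mathbb P(|\tau_t-\theta_t|>b)\le\eta$ for all $t$.

The constants $C$ and $b$ can be chosen uniformly for $\delta$ near $\delta_c$.

*Proof.* (1) A split of a vertex of degree $k\ge1$ increases $N$ by one with probability $1-(\sigma\delta)^k-(\delta-\sigma\delta)^k\in[p,1]$. Otherwise it leaves $N$ unchanged. This gives the first claim.

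A vertex of degree $k$ has on average

$$h_k(\tau)=e^\tau\,\mathbb E_0\big[1-(1-1/V_\tau)^k\big]$$

interacting descendants after time $\tau$. Hence $h_1=h$ and $0\le h_{k+1}-h_k\le h$. Conditioning on $\mathcal G_s$ gives the second claim.

(2) If $\Lambda'(0)>0$, then $V_\infty<\infty$ almost surely under $\mathbb P_0$, so $h(\tau)\ge ce^\tau$. It then suffices to bound $N$ by the total number of vertices.

Suppose now that $\Lambda'(0)\le0$, which includes all $\delta$ near $\delta_c$. Since $q_1q_2\ge p$, this implies $\ln(1/p)\ge p$. For $l\in[0,1]$, concavity gives $q_1^l+q_2^l\ge1+p^l$. Therefore

$$\Lambda(l)\ge lp+p^l\ge p\,[1+l+(1-l)\ln(1/p)]\ge p+p^2.$$

Let $l$ minimize $\Lambda$ on $[0,1]$. Either $\Lambda'(l)=0$, or $l=1$ and $\Lambda'(1)<0$. By Doob's inequality,

$$\sup_{u\le s}|S_u-\Lambda'(l)u|\le C\sqrt s$$

with $\mathbb P_l$-probability at least $1/2$. In both cases this event implies $e^{lS_s}V_s\le(1+s)e^{2C\sqrt s}$. Hence

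$$h(s)=e^{\Lambda(l)s}\,\mathbb E_l\big[e^{-lS_s}/V_s\big]\ge\frac{e^{(p+p^2)s-2C\sqrt s}}{2(1+s)}. \tag{S5}$$

The conditional expectation of $N(\tau)$ at time $s$ is the finite-variation martingale $\sum_{x\in\mathcal G_s}h_{\deg x}(\tau-s)$. A split of a vertex of degree $k$ changes it by at most $3k\,h(\tau-s)$ in absolute value. Thus

$$\operatorname{Var}N(\tau)\le9\int_0^\tau h(\tau-s)^2\,\mathbb E\sum_{x\in\mathcal G_s}(\deg x)^2\,ds.$$

Both $\Lambda(1)$ and $\Lambda(2)$ are at most $2p+p^2$. By (S1) and (S2),

$$\mathbb E\sum_{x\in\mathcal G_s}(\deg x)^2\le4e^{\Lambda(1)s}+4p\int_0^se^{\Lambda(1)u+\Lambda(2)(s-u)}du\le4(1+s)e^{(2p+p^2)s}.$$

Now use $h(\tau-s)\le h(\tau)/h(s)$ and (S5). The remaining integral converges on $[0,\infty)$, which proves (2).

(3) One has $\mathbb E\hat t(\tau)=2+2\int_0^\tau h\le Ch(\tau)$. Markov's inequality gives $\mathbb P(\tau_t<\theta_t-b)\le Ce^{-pb}$.

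For the other side, (2) and the Paley–Zygmund inequality give $\mathbb P(N(\theta_t)\ge t)\ge c$. By (P2) and (P3), for large $b$ the graph $\mathcal G_b$ starts at least $k$ independent copies of the process, except with probability $\eta/4$. If any copy has $t$ interacting vertices after a further time $\theta_t$, then $\tau_t\le\theta_t+b$. Choose $k$ with $(1-c)^k\le\eta/4$. ∎

By (S4), $\theta_t\ge(\ln t)/(2p)$.

## III. A connected core

Fix $a\in(0,p)$ with $I(a)<a$. Any horizon $\tau\ge3$ can be cut into consecutive blocks of lengths $T_j\in[j,2j]$, for $j=1,\ldots,n$. For this, choose $n$ with $n(n+1)\le2\tau<(n+1)(n+2)$ and take $T_j$ proportional to $j$.

"Step $j$" means the end of block $j$. A vertex at step $j$ is *regular* if $S$ increases along its lineage by at least $aT_i$ in every block $i\le j$. All initial vertices are regular.

Put $\pi(T)=\mathbb P_1(S_T\ge aT)$ and $\mu_j=e^{aT_j}\pi(T_j)$. Cramér's theorem gives $\ln\mu_j=(a-I(a)+o(1))T_j$. The event of no split gives $\mu_j\ge e^{-2T_j}$. Consequently, uniformly in $\tau$,

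$$\text{every product of $k$ consecutive numbers }\mu_j/2\text{ is at least }ce^{ck^2}. \tag{S6}$$

The following standard bound is also needed. For a branching process started from one individual, with offspring variable $\xi_i$ in generation $i$, the last generation $Z$ satisfies

$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le1+\sum_i\frac{\mathbb E\xi_i^2}{(\mathbb E\xi_i)^2\prod_{i'<i}\mathbb E\xi_{i'}}. \tag{S7}$$

It follows by iterating the law of total variance.

**Lemma 2.** For every $\eta>0$ there is $M$ with the following property for all $\tau\ge3$. Starting from $K_{M,M}$, with probability at least $1-\eta$, any two regular vertices at time $\tau$ that descend from the same initial vertex are connected.

*Proof.* The estimates are written for left vertices. The same estimates hold for right vertices.

*Step 1: degrees.* Let $m_j=\prod_{i\le j}(\mu_i/2)$. The claim is that, with high probability, every regular vertex at every step $j$ has at least $Mm_j$ regular neighbors. This holds at step 0.

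Condition on all left trees and on the history up to step $j-1$. Let $x$ be regular at step $j$, and suppose that its ancestor at step $j-1$ satisfies the claim. The regular neighbors of this ancestor independently contribute regular neighbors of $x$. By (S3), each contribution has mean at least $\mu_j$. Its second moment is at most $2e^{2T_j}$.

For independent nonnegative variables, the inequality $e^{-z}\le1-z+z^2/2$ gives

$$\mathbb P\Big(\sum Z_i\le\tfrac12\sum\mathbb EZ_i\Big)\le\exp\Big(-\frac{(\sum\mathbb EZ_i)^2}{8\sum\mathbb EZ_i^2}\Big).$$

Thus the claim fails for $x$ with probability at most $\exp(-Mm_{j-1}e^{-12j}/16)$.

*Step 2: bridges.* Let $x_1\ne x_2$ be regular left vertices at step $j+1$ with a common ancestor $x$ at step $j$. Suppose that each has a regular descendant at step $n$. Choose such descendants $x_1',x_2'$ by a rule that depends only on the left trees.

A *bridge* is a right vertex at step $j+1$ that has regular descendants $y_1',y_2'$ at step $n$, with $y_k'$ adjacent to $x_k'$ for $k=1,2$.

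Condition on the left trees and on the history up to step $j$. The regular neighbors $y$ of $x$ supply bridges independently. The probability that a given $y$ does so is bounded below as follows.

With probability $e^{-T_{j+1}}$, the vertex $y$ does not split in block $j+1$. It then remains regular, because $a<p$. The factor $Q$ of each $x_k$ over this block is at least $e^{-T_{j+1}}$. Hence $y$ is adjacent to both $x_1$ and $x_2$ with conditional probability at least $pe^{-2T_{j+1}}$.

On this event, let $Z_k$ count the regular descendants of $y$ at step $n$ that are adjacent to $x_k'$. Each $Z_k$ is the last generation of a branching process over the blocks $i\ge j+2$. Its offspring means are at least $\mu_i$, and its offspring second moments are at most $2e^{2T_i}$. By (S6) and (S7),

$$R_k:=\frac{\mathbb EZ_k^2}{(\mathbb EZ_k)^2}\le1+C\sum_{m\ge0}e^{12(j+m)-cm^2}\le Ce^{12j}.$$

Now condition also on the tree $\mathcal T$ of descendants of $y$. The variables $Z_1$ and $Z_2$ become independent, because they descend from different edges. The product form of the edge probability shows that

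$$A=\mathbb E[Z_k\mid\mathcal T]/\mathbb EZ_k$$

is the same for $k=1$ and $k=2$. Put $A_k=\mathbb E[Z_k^2\mid\mathcal T]/(\mathbb EZ_k)^2$, so that $\mathbb EA_k=R_k$. The conditional Cauchy–Schwarz inequality and then Hölder's inequality give

$$\mathbb P(Z_1>0,\,Z_2>0)\ge\mathbb E\Big[\frac{A^4}{A_1A_2};\,A>0\Big]\ge\frac{(\mathbb EA)^4}{R_1R_2}=\frac1{R_1R_2}.$$

Each $y$ therefore supplies a bridge with probability at least $ce^{-30j}$. If $x$ satisfies the claim of Step 1, the pair has no bridge with probability at most $\exp(-cMm_je^{-30j})$.

The expected numbers of vertices and pairs considered at step $j$ are at most $CMe^{Cj^2}$. By (S6), the total failure probability in Steps 1 and 2, on both sides, is at most

$$CM\sum_{j\ge0}e^{Cj^2}\exp(-cMe^{cj^2}).$$

This tends to zero as $M\to\infty$, uniformly in $\tau$.

*Step 3: backward induction.* Assume that no failure occurs. Let $H_j$ be the statement that, on either side, two regular vertices at step $n$ are connected whenever they have the same ancestor at step $j$. The statement $H_n$ is trivial.

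Assume $H_{j+1}$. Take two such vertices $z_1,z_2$ whose ancestors $x_1,x_2$ at step $j+1$ are distinct, and use a bridge for this pair. By $H_{j+1}$, each $z_k$ is connected to $x_k'$, and $y_1'$ is connected to $y_2'$. The edges $x_1'y_1'$ and $x_2'y_2'$ complete a path from $z_1$ to $z_2$. This proves $H_j$, and $H_0$ is the lemma. ∎

## IV. Lower bounds

Both lower bounds use the same amplification. Fix $b$ and $M$. Suppose that, starting from $K_{M,M}$,

$$\mathbb P\Big(\inf_{[\tau-b,\tau]}\mathcal L\ge f(\tau)\Big)\ge c\qquad\text{for all large }\tau. \tag{S8}$$

By (P2) and (P3), for every $\eta>0$ there is $s$ such that the process started from one edge satisfies

$$\inf_{[\tau-b,\tau]}\mathcal L\ge f(\tau-s)$$

with probability at least $1-\eta$, for all large $\tau$. By Lemma 1, for large $b$ the window of length $b$ centered at $\theta_t$ contains $\tau_t$ with probability at least $1-\eta$. It therefore suffices to prove (S8), with a suitable $f$, for each $b$.

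**Proof of (a).** Take $a=v/2$, so that $I(a)=0$. Chernoff's bound gives $1-\pi(T)\le e^{-cT}$. Hence $\prod_j\pi(T_j)\ge c_0>0$ uniformly in $\tau$.

Fix an initial edge $x_0y_0$ of $K_{M,M}$. Let $B$ count the descendants of $x_0$ at time $\tau-b$ that do not split in $[\tau-b,\tau]$ and are adjacent at time $\tau$ to a regular descendant of $y_0$.

Condition on the left tree, and consider a vertex that does not split in this window. By (S3), its number of such neighbors has mean at least $c_0e^{S_\tau}$. By (S2), the second moment is at most $2e^{2S_\tau}V_\tau$. The vertex is therefore counted with probability at least

$$\frac{c_0^2}{2V_\tau}=\frac{c_0^2}{2V_{\tau-b}}.$$

Summing over vertices gives $\mathbb EB\ge\frac12c_0^2e^{-b}h(\tau-b)$.

Also, $B$ is at most the number of interacting vertices generated by $x_0y_0$ at time $\tau-b$. Lemma 1 gives $\mathbb EB^2\le Ch(\tau-b)^2$. By the Paley–Zygmund inequality,

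$$\mathbb P\big(B\ge c_1h(\tau-b)\big)\ge c_1,$$

where $c_1$ depends on $b$ but not on $M$ or $\tau$.

Apply Lemma 2 with $\eta=c_1/2$. On its event, the vertices counted by $B$ lie in one component at time $\tau$. By (P1), they lie in one component throughout the window. This proves (S8) with $f(\tau)=c_1h(\tau-b)$. Since $h'\le h$, the first assertion of (a) follows.

Let $\mathcal E_k$ be the event that $\mathcal G_1$ consists of exactly $k$ disjoint edges. It has positive probability, because two splits can turn one edge into two disjoint edges. Given $\mathcal E_k$, these edges start independent copies of the process. The window bound just proved applies to each copy, so $\liminf_t\langle P^{(k)}\rangle>0$.

For the susceptibility, fix $\varepsilon>0$ with $\liminf_t\mathbb P(P_\infty\ge2\varepsilon)\ge1/2$. Given $\mathcal E_k$, run the copies for a time $u$ with $h(u)=t/k$. Let $N_1,\ldots,N_k$ be their numbers of interacting vertices. Their sum has mean $2t$, and Lemma 1 gives

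$$\mathbb P\Big(\sum_iN_i<t\Big)\le\frac Ck,\qquad \mathbb P\Big(\max_iN_i>\varepsilon t\Big)\le\frac C{k\varepsilon^2}.$$

Outside these two events, and for $t>2k$, one has $1<\tau_t\le1+u$. Then $L_t\le\varepsilon t$ by (P1). Fixing $k$ large gives

$$\liminf_t\mathbb P(P_\infty\le\varepsilon)\ge\mathbb P(\mathcal E_k)/2.$$

The variance of $P_\infty$ is therefore bounded away from zero. ∎

**Proof of (d).** Here $v\le0<a<p$, so there is $l>1$ with $\Lambda'(l)=a$. By (S1) and the central limit theorem, the mean number of descendants that gain at least $aT$ in time $T$ is

$$e^{\Lambda(l)T}\,\mathbb E_l\big[e^{-lS_T};\,S_T\ge aT\big]=e^{(2p-a-I(a)+o(1))T}.$$

The rate $2p-a-I(a)$ exceeds $2p-2a>0$.

Count the regular descendants of one initial vertex at step $n-1$ that do not split in the last block. They are regular at step $n$. Since $T_n=O(\sqrt\tau)$, their mean number is $e^{(2p-a-I(a)+o(1))\tau}$.

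The ratio in (S7) is bounded for this count. Indeed, its numerators and inverse squared means grow at most as $e^{Ci}$, while its products grow at least as $ce^{ci^2}$. Thus the count exceeds half its mean with probability bounded below, independently of $M$ and $\tau$.

For large $\tau$, the last block contains the window $[\tau-b,\tau]$. Lemma 2 and (P1) give (S8) with $f(\tau)=e^{(2p-2a+c)\tau}$ for some $c>0$. Since $\theta_t\ge(\ln t)/(2p)$, the stated bound follows.

It remains to identify the admissible $a$. Taking $\lambda=1$ in the definition of $I$ gives

$$a-I(a)\le\Lambda(2)-\Lambda(1)=q_1^2+q_2^2-1,$$

with equality at $a=\Lambda'(2)$. This value lies in $(0,p)$ whenever the right-hand side is positive. For $0<a\le\Lambda'(2)$, the monotonicity of $\Lambda''$ gives

$$I(a)\le\frac{(a-v)^2}{2\Lambda''(2)}.$$

Hence all small $a$ are admissible when $v=0$, and $a=Cv^2$ is admissible for small $v<0$. ∎

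## V. The tagged edge

Apply (S1) with $l=1$ to both endpoints of an edge. For any nonnegative function $F$ of the edge's history,

$$\mathbb E\sum_{e\in\mathcal G_\tau}F(e)=e^{2p\tau}\,\hat{\mathbb E}F.$$

Under $\hat{\mathbb P}$, the two endpoint lineages are independent with law $\mathbb P_1$, and the tagged edge is conditioned to be present.

Let $X$ and $Y$ be the numbers of other edges at its left and right endpoints. The pair $(X,Y)$ is an irreducible Markov chain started at $o=(0,0)$, with the following transitions.

- Each of the other edges doubles at rate $p$.
- At rate $q_i$ the left endpoint has a split of type $i$. Then $X$ is replaced by a binomial variable with parameters $(X,q_i)$. Independently, $Y$ increases by one with probability $p/q_i<1$.
- The same holds with left and right exchanged.

The tagged edge is an entire component exactly when the chain is at $o$.

The number of interacting left vertices is $\sum_e(1+X)^{-1}$. Hence $\hat{\mathbb E}(1+X_\tau)^{-1}=r(\tau)$. From any other initial state this expectation is at most $r(\tau)$, because additional edges only increase $X$.

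Let $\Pi(s,s')$ be the $\hat{\mathbb P}$-probability of not visiting $o$ during $[s,s']$.

**Lemma 3.** For $0\le s\le s'\le\tau$,

$$\mathbb E\sup_{[s',\tau]}\mathcal L\le C\,h(\tau)\,\frac{r(\tau-s')}{r(\tau)}\,\big[e^{-ps}+\Pi(s,s')\big]. \tag{S9}$$

The constant is uniform for $\delta$ near $\delta_c$.

*Proof.* For an edge $e\in\mathcal G_s$, let $N_e$ count the interacting vertices at time $\tau$ in the subgraph generated by $e$. Let $U$ be the sum of $(1+X)^{-1}+(1+Y)^{-1}$ over the edges at time $\tau$ whose ancestor is never an entire component during $[s,s']$.

Take a nontrivial component $\mathcal C$ at a time in $[s',\tau]$. By (P1), its ancestors lie in one component at each earlier time. There are two cases.

If this ancestral component is a single edge at some time in $[s,s']$, then $|\mathcal C|\le\max_eN_e$.

Otherwise, all edges at time $\tau$ that descend from $\mathcal C$ contribute to $U$. They form a union of components, so their weights add up to their number of vertices. This number is at least $|\mathcal C|$.

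Thus $\sup_{[s',\tau]}\mathcal L\le\max_eN_e+U$. Lemma 1 gives

$$\mathbb E\max_eN_e\le\Big(\mathbb E\sum_eN_e^2\Big)^{1/2}\le Ce^{ps}h(\tau-s)\le Ce^{2p\tau-ps}\,r(\tau-s').$$

The Markov property at time $s'$ gives $\mathbb EU\le2e^{2p\tau}\,\Pi(s,s')\,r(\tau-s')$. Adding the two bounds proves (S9). ∎

**Proof of (c).** Since $v<0$, there is $\lambda\in(0,1)$ with $\Lambda(1+\lambda)<\Lambda(1)$. The coordinate $X$ increases at rate $p(X+2)$ and is thinned by $q_i$ at rate $q_i$. By concavity, the generator applied to $(1+X)^\lambda$ is at most

$$p(X+2)\lambda(1+X)^{\lambda-1}+\sum_iq_i\big[(1+q_iX)^\lambda-(1+X)^\lambda\big].$$

As $X\to\infty$, this equals $[\Lambda(1+\lambda)-\Lambda(1)+o(1)](1+X)^\lambda$. Thus $F=(1+X)^\lambda+(1+Y)^\lambda$ has drift at most $-cF+C$, and $\sup_s\hat{\mathbb E}F(X_s,Y_s)<\infty$.

The geometric Foster–Lyapunov theorem [15] now applies to the chain at integer times. For an irreducible chain with such a drift function, whose sublevel sets are finite, it states that the probability of avoiding a fixed state for time $u$, starting from $z$, is at most $CF(z)e^{-cu}$. Hence $\Pi(s,s')\le Ce^{-c(s'-s)}$.

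The function $r$ is bounded below. Taking $s=\tau/4$ and $s'=\tau/2$ in (S9) gives

$$\mathbb E\sup_{[\tau/2,\tau]}\mathcal L\le Ch(\tau)e^{-c\tau}.$$

Set $\tau=\theta_t+b$. Markov's inequality and Lemma 1 prove (c). ∎

## VI. The critical region

In this section $\delta\le\delta_c$ is close to $\delta_c$, so $v\ge0$. All constants are uniform in $\delta$. Put $g(s)=\hat{\mathbb P}((X_s,Y_s)=o)$.

**Lemma 4.** For $1\le s\le c/v^2$, with no upper restriction when $v=0$,

$$cs^{-1/2}\le r(s)\le\mathbb E_1\rho_s^{1/2}\le Cs^{-1/2},\qquad \mathbb P_1(S_s\le0)\ge c,\qquad g(s)\ge c/s.$$

*Proof.* *Upper bound.* The process $S$ rises at speed $p$ and jumps only downward. Hence

$$1+p\int_0^se^{S_u}du\ge\exp\Big(\sup_{u\le s}S_u\Big).$$

Choose $\lambda>0$ with $\Lambda(1+\lambda)-\Lambda(1)=1/s$. Since $v\ge0$, convexity gives $\lambda\le Cs^{-1/2}$. Let $H_x$ be the first passage time of $S$ at level $x>0$. Optional stopping gives $\mathbb E_1e^{-H_x/s}=e^{-\lambda x}$, and so

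$$\mathbb P_1(H_x>s)\le\frac{\lambda x}{1-e^{-1}}\le Cxs^{-1/2}.$$

Integrating against $e^{-x/2}$ and using (S4) gives $\mathbb E_1\rho_s^{1/2}\le Cs^{-1/2}$.

*Lower bound.* For $s\ge1$, the centered variable $S_s-vs$ has variance of order $s$ and fourth moment $O(s^2)$. Its negative part therefore has mean at least $c\sqrt s$. For $s\le c/v^2$, after decreasing $c$, the negative part $S_s^-$ also satisfies $\mathbb E_1S_s^-\ge c\sqrt s$. The Cauchy–Schwarz inequality then gives $\mathbb P_1(S_s\le0)\ge c$.

A type-$i$ split increases $\ln V$ by $\ln[1+(q_i^{-1}-1)\rho]\le(q_i^{-1}-1)\rho$, and such splits occur at rate $q_i$. Hence

$$\delta\int_0^sr(u)\,du\ge\mathbb E_1\ln V_s\ge\mathbb E_1S_s^-\ge c\sqrt s.$$

Apply this at time $Ks$. Monotonicity of $r$ and the upper bound give $c\sqrt{Ks}\le C\sqrt s+Ks\,r(s)$. For a large fixed $K$, this yields $r(s)\ge cs^{-1/2}$. The allowed range of $s$ shrinks only by the factor $K$.

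*Return probability.* Condition on the two endpoint lineages $\xi$ and $\xi'$. Then $X_s$ and $Y_s$ are independent, because they depend on disjoint collections of edges and side subtrees.

By (S2), an edge added at the left endpoint at time $u$ has a descendant there at time $s$ with probability

$$w_u(\xi)=\frac{e^{-S_u}}{e^{-S_s}+p\int_u^se^{-S_z}dz}.$$

This satisfies $p\int_0^sw_u\,du=\ln(1/\rho_s(\xi))$. Such edges are added at the splits $(u,i)$ of $\xi'$, each with probability $p/q_i<1$. Hence

$$\hat{\mathbb P}(X_s=0\mid\xi,\xi')=\prod_{(u,i)\in\xi'}\Big(1-\frac p{q_i}w_u(\xi)\Big)\ge\exp\Big(-C\sum_{(u,i)\in\xi'}w_u(\xi)\Big).$$

Under $\tilde{\mathbb P}$, let the two lineages be independent, each with density $\rho_s/r(s)$ relative to $\mathbb P_1$. Since $\rho_s\le1$, symmetry and Jensen's inequality give

$$g(s)\ge r(s)^2\exp\Big(-2C\,\tilde{\mathbb E}\sum_{(u,i)\in\xi'}w_u(\xi)\Big).$$

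Adding a type-$i$ split to a lineage multiplies $\rho_s=(1+p\int_0^se^{S_s-S_u}du)^{-1}$ by at most $1/q_i$. By the Mecke formula for Poisson processes, the total split intensity under $\tilde{\mathbb P}$ is therefore at most $\sum_iq_i/q_i=2$. It follows that

$$\tilde{\mathbb E}\sum_{(u,i)\in\xi'}w_u(\xi)\le\frac{2\,\mathbb E_1[\rho_s\ln(1/\rho_s)]}{p\,r(s)}\le C\,\frac{\mathbb E_1\rho_s^{1/2}}{r(s)}\le C.$$

Thus $g(s)\ge c\,r(s)^2\ge c/s$. ∎

**Proof of (b).** The chain leaves $o$ at rate $4p$. Let $G(T)$ be the probability that it does not return within time $T$ after leaving. Decomposing at the last departure gives

$$1\ge4p\int_0^Tg(u)\,G(T-u)\,du\ge4p\,G(T)\int_0^Tg(u)\,du.$$

By Lemma 4, $G(T)\le C/\ln T$ for $2\le T\le c/v^2$. The same decomposition gives $\Pi(s,s')\le4ps\,G(s'-s)$. For large $s'\le c/v^2$, the choice $s=p^{-1}\ln\ln s'$ therefore yields

$$e^{-ps}+\Pi(s,s')\le C\,\ell(s'). \tag{S10}$$

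*The case $\delta=\delta_c$.* Take $\tau=\theta_t+b$ and $s'=\tau/2$. Lemma 4 gives $r(\tau/2)\le Cr(\tau)$. By (S9) and (S10),

$$\mathbb E\sup_{[\theta_t-b,\,\theta_t+b]}\mathcal L\le Ce^b\,t\,\ell(\ln t)$$

for large $t$. Markov's inequality and Lemma 1 prove the first assertion.

*The case $\delta<\delta_c$.* Fix $s'=c/v^2$. The ratio of the values of $r$ in (S9) must be bounded uniformly in $\delta$.

Take independent $\mathbb P_1$ paths $S$ on $[0,\tau]$ and $S'$ on $[0,s']$. Insert the increments of $S'$ into $S$ at a fixed time $u\in[0,\tau]$. The result is a $\mathbb P_1$ path of duration $\tau+s'$.

Write $J=\int_0^\tau e^{S_z}dz$. On the event $S'_{s'}\le0$, the corresponding integral for the new path is at most $J+s'e^{ps'}e^{S_u}$. Average over $u\in[0,\tau]$, using (S4) and the convexity of $x\mapsto1/(1+px)$. This gives

$$r(\tau+s')\ge\frac{\mathbb P_1(S_{s'}\le0)}{1+s'e^{ps'}/\tau}\,r(\tau).$$

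By Lemma 4, $\limsup_{\tau\to\infty}r(\tau-s')/r(\tau)\le C$, uniformly in $\delta$. Equations (S9) and (S10) now give

$$\limsup_{t\to\infty}\frac1t\,\mathbb E\sup_{[\theta_t-b,\,\theta_t+b]}\mathcal L\le Ce^b\,\ell(c/v^2).$$

The zero of $v$ at $\delta_c$ is simple, so $\ell(c/v^2)\le C\,\ell(1/(\delta_c-\delta))$. Markov's inequality and the uniform choice of $b$ in Lemma 1 prove the second assertion. The statements about $\langle P_\infty\rangle$ follow because $P_\infty\le1$. ∎
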